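\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}
\newcommand{\ecm}{\,e\cdot{\rm cm}}
\begin{document}
\baselineskip 18pt

\begin{center}
{\large Baryon asymmetry without a large neutron EDM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.0 true cm

An electric dipole moment (EDM) couples a spin to an electric field. Time reversal flips the spin and leaves the field alone, so an EDM measures $CP$ violation. None has been found. The limits for the neutron and the electron are $|d_n|<1.8\times10^{-26}\ecm$ [1] and $|d_e|<4.1\times10^{-30}\ecm$ [2].

The excess of baryons in the universe, $n_B/s\simeq 8.7\times10^{-11}$ relative to the entropy density, also calls for $CP$ violation, and the Standard Model has too little of it. Supersymmetry (SUSY) offers new phases, which can act at the bubble walls of a first-order electroweak transition. Aoki, Oshimo, and Sugamoto [3,4] studied the transport of charginos and top squarks with unified gaugino masses. They concluded that successful baryogenesis implies $|d_n|=10^{-26}-10^{-25}\ecm$.

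Later work weakened this link but kept it. Li, Profumo, and Ramsey-Musolf [5] gave the bino its own phase, to which EDMs are less sensitive. With optimistic sources, and with the first-order transition attributed to additional fields, this scenario was found to need $|d_e|\gtrsim10^{-29}\ecm$ [6], which is above the present limit. The gaugino--Higgsino sources of Refs.~[4--8] are all bilinear in the two Higgs expectation values $v_1$ and $v_2$, and their phases also enter the two-loop EDMs. The singlet--doublet model of Ref.~[9] has a similar link. Known ways around the problem use $CP$ violation in additional scalar fields [10].

We show here that the ordinary neutralinos contain another source. It is governed by the phase of the bino mass relative to the wino mass, and it needs no variation of $\tan\beta=v_2/v_1$ in the wall. It keeps its full strength at $v_1=0$, where the two-loop EDMs vanish identically.

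We take the sfermions and the second Higgs doublet to be decoupled, and the QCD vacuum angle to be removed by an axion. As in Refs.~[4,6], a strongly first-order transition is assumed. It could be due to a real scalar coupled only to $|H|^2$. The chargino mass matrix, with rows $(\tilde W^-,\tilde H_d^-)$ and columns $(\tilde W^+,\tilde H_u^+)$, and the neutralino mass matrix in the basis $(\tilde B,\tilde W^0,\tilde H_d^0,\tilde H_u^0)$ are
\begin{equation}
\begin{split}
M^+&=\begin{pmatrix}M_2& gv_2/\sqrt2\\ gv_1/\sqrt2&\mu\end{pmatrix},\\
M^0&=\begin{pmatrix}
M_1&0&-g'v_1/2&g'v_2/2\\
0&M_2&gv_1/2&-gv_2/2\\
-g'v_1/2&gv_1/2&0&-\mu\\
g'v_2/2&-gv_2/2&-\mu&0\end{pmatrix}.
\end{split}
\end{equation}
In the vacuum $v=(v_1^2+v_2^2)^{1/2}$ is 246 GeV. Choosing $v_1$, $v_2$, and $M_2$ real leaves two phases, $\theta=\arg\mu$ and $\phi=\arg M_1$. At $v_1=0$ the phase $\theta$ can be absorbed in $\tilde H_d$. The phase $\phi$ remains, because both gauginos couple to $\tilde H_u$. Gaugino mass unification would set it to zero.

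With the scalars heavy, the quark and electron EDMs begin at two loops, through $\gamma h$, $Zh$, and $WW$ exchange. We use the complete result of Giudice and Romanino [11]. The first two contributions involve only the chargino mixing matrices and vanish when $M^+$ is real. Write $M^+=U^T{\rm diag}(m_+)V$ and $M^0=N^T{\rm diag}(m_0)N$. For a fermion of mass $m_f$ and weak isospin $T_{3f}$, the third contribution is
\begin{equation}
d_f^{WW}=\frac{eT_{3f}\alpha_W^2m_f}{8\pi^2M_W^4}\sum m_+m_0\,\Im(C^LC^{R*})\,f_{WW}.
\label{ww}
\end{equation}
The sum runs over chargino--neutralino pairs, and $f_{WW}$ is a real function of their masses. Suppressing the labels of the pair, the couplings are
\begin{equation}
C^L=-V_WN_W^*+\frac{V_uN_u^*}{\sqrt2},\qquad
C^R=-U_W^*N_W-\frac{U_d^*N_d}{\sqrt2}.
\end{equation}
At lowest order in $v$ the EDMs are proportional to $\sin2\beta$ [11], and their decrease with $\tan\beta$ has been seen numerically [12]. Phase counting, however, allows terms of higher order in $v$ that contain $\sin\phi$ and no power of $v_1$.

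There are no such terms. {\it At $v_1=0$ the two-loop EDMs vanish for all complex values of $M_1$, $M_2$, and $\mu$.} To prove this, remove $\theta$, so that $M^+$, $U$, and $V$ are real and only Eq.~(\ref{ww}) is left. The diagonalization conditions include
\begin{align}
M_2U_W&=m_+V_W, & \frac{gv}{\sqrt2}U_W+\mu U_d&=m_+V_u,\nonumber\\
M_2N_W^*-\frac{gv}{2}N_u^*&=m_0N_W, & -\mu N_u^*&=m_0N_d .
\end{align}
Using the second line and then the first,
\begin{equation}
m_0C^R=-M_2U_WN_W^*+\Big(\frac{gv}{\sqrt2}U_W+\mu U_d\Big)\frac{N_u^*}{\sqrt2}=m_+C^L .
\label{ward}
\end{equation}
Hence $m_0\Im(C^LC^{R*})=0$ for every pair separately. The one-loop EDM of the $W$ boson [13] vanishes for the same reason.

At finite $\tan\beta$ we put $\theta=0$, as in Ref.~[5], so that again only Eq.~(\ref{ww}) contributes. For $|M_1|\simeq\mu\equiv M$, the expansion given in Eqs.~(12c) and (22c,d) of Ref.~[11] reduces to
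\begin{equation}
|d_e|=\frac{e\,m_e\alpha_Wg'^2}{1536\pi^3M^2}\Big(\ln\frac{M^2}{M_W^2}+\frac23\Big)\sin2\beta\,|\sin\phi| .
\label{de}
\end{equation}
By Eq.~(\ref{ward}), the corrections in $M_W^2/M^2$ also vanish with $v_1$. For $M=300$ GeV the coefficient of $\sin2\beta|\sin\phi|$ is $3.3\times10^{-29}\ecm$. Since $d_f\propto T_{3f}m_f$, the neutron EDM follows from $d_n=0.78d_d-0.20d_u$ [14]:
\begin{equation}
\frac{d_n}{d_e}=\eta\,\frac{0.78m_d+0.20m_u}{m_e}\simeq4 .
\label{dn}
\end{equation}
Here $m_d=4.7$ MeV and $m_u=2.2$ MeV, and $\eta\simeq0.5$ accounts for the QCD running of $d_q/m_q$ down to 2 GeV [11]. We have not calculated the three-loop terms. Power counting suggests $d_e\sim e\,m_eg^4g'^2/[4(16\pi^2)^3M^2]\sim2\times10^{-31}\ecm$.

We now turn to the bubble wall, again at $v_1=0$. A finite $\tan\beta$ changes the mixing terms only by fractions of order $\cot\beta$. Let $\Delta_1=|M_1|-M$ and $\Delta_2=M_2-M$ be small compared with $M$, with thermal mass shifts included in them. Make $M_1$ real by rephasing the bino, and write $\tilde H_u^0=(h_1+ih_2)/\sqrt2$, $\tilde H_d^0=-(h_1-ih_2)/\sqrt2$. The mass matrix is then $M$ times the unit matrix plus a small complex symmetric matrix. The imaginary part of the latter is a pseudoscalar mass, which has no matrix element between particle states of equal momentum. The real part $K$ gives, for either helicity, the Hamiltonian $E+(M/E)K$ with $E=({\bf p}^2+M^2)^{1/2}$. After a change of sign of the wino,
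\begin{equation}
K=\begin{pmatrix}\Delta_1&0&\kappa_1e_1^T\\0&\Delta_2&\kappa_2e_2^T\\ \kappa_1e_1&\kappa_2e_2&0\end{pmatrix},\qquad
e_1=\begin{pmatrix}\cos\frac\phi2\\[2pt] \sin\frac\phi2\end{pmatrix},\quad
e_2=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
where $\kappa_1=g'v/2\sqrt2$ and $\kappa_2=gv/2\sqrt2$. The Higgsino number $Q$ is, up to a sign, the Pauli matrix $\sigma_2$ acting on $(h_1,h_2)$. Overall signs will not matter, since they are reversed by $\phi\to-\phi$.

Let the wall move with a small velocity $v_w$ into the symmetric phase at $z<0$. We describe the neutralinos by a density matrix, following the method of Refs.~[8,15], with collisions in the relaxation-time approximation. The rest-frame damping rates are $\hat\gamma={\rm diag}(\gamma_1,\gamma_2,\gamma,\gamma)$. To first order in $v_w$, and to leading order in $K/T$ and $K/M$, the departure $\delta f$ from local equilibrium obeys
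\begin{equation}
\frac{p_z}{M}\,\partial_z\delta f+{\cal L}\,\delta f=-v_w\,n'(E)\,\partial_zK,\qquad
{\cal L}X=i[K,X]+\{\hat\gamma,X\},
\label{kin}
\end{equation}
where $n$ is the Fermi distribution. No expansion is made in $\kappa_i/\gamma$ or $\kappa_i/\Delta_i$.

Mixing creates Higgsino number at the rate $-i(M/E)\Tr(Q[K,\delta f])$ per mode. Let $F$ be the total rate per unit area of the wall. Taking the trace of Eq.~(\ref{kin}) with $Q$ and integrating over $z$,
\begin{equation}
F=2\int\!\frac{d^3p}{(2\pi)^3}\frac ME\int\! dz\;2\gamma\Tr(Q\,\delta f).
\end{equation}
The mixing term is thus balanced by the damping term, in agreement with Ref.~[16]. Here the damping is due to gauge scattering, which conserves $Q$. It passes the created number on to the thermal Higgsinos, whose chemical potential we follow below.

Define ${\cal V}=v\,\partial K/\partial v$ and
\begin{equation}
S(v)=2\gamma\Tr(Q\,{\cal L}^{-1}{\cal V}),\qquad
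\chi_1=-2\int\!\frac{d^3p}{(2\pi)^3}\frac ME\,n'(E).
\end{equation}
If the wall is thicker than the damping length, the first term of Eq.~(\ref{kin}) can be dropped. If it is thinner than the damping and oscillation lengths, $\delta f$ jumps at the wall by a multiple of $\cal V$ and then relaxes. In that case only the half of the particles that enter the broken phase produce $Q$. With $v_0$ the value of $v$ behind the wall, the two limits are
\begin{equation}
F_{\rm thick}=v_w\chi_1\int_0^{v_0}\frac{dv}{v}\,S(v),\qquad
F_{\rm thin}=\frac12v_w\chi_1S(v_0).
\label{flux}
\end{equation}
Neither depends on the shape or the width of the wall.

The function $S$ can be found exactly. Put $G=(\omega-K+i\hat\gamma)^{-1}$, whose poles lie in the lower half plane. Then ${\cal L}^{-1}{\cal V}=\int(d\omega/2\pi)\,G{\cal V}G^\dagger$. With $\omega_0=\omega+i\gamma$ and $\omega_i=\omega-\Delta_i+i\gamma_i$, the Higgsino block of $G$ is
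\begin{equation}
G_h=(\omega_0-\Sigma)^{-1}=\frac{\omega_1\omega_2}{P}\,(\omega_0-\Tr\Sigma+\Sigma),\qquad
\Sigma=\sum_{i=1}^2\frac{\kappa_i^2}{\omega_i}\,e_ie_i^T,
\end{equation}
where
\begin{equation}
P=\omega_0^2\omega_1\omega_2-\omega_0(\kappa_1^2\omega_2+\kappa_2^2\omega_1)+c,\qquad
c=\kappa_1^2\kappa_2^2\sin^2\frac\phi2 .
\end{equation}
The Higgsino--gaugino blocks of $G$ are $G_he_i\kappa_i/\omega_i$. The Higgsino block of $G{\cal V}G^\dagger$ is therefore
\[
G_h(\Sigma+\Sigma^\dagger)G_h^\dagger=2\omega\,G_hG_h^\dagger-G_h-G_h^\dagger .
\]
Symmetric matrices have zero trace with $\sigma_2$, so only the term $\Sigma\Sigma^\dagger$ in $G_hG_h^\dagger$ contributes. It gives $\Tr(\sigma_2\Sigma\Sigma^\dagger)=\kappa_1^2\kappa_2^2\sin\phi\,\Im(\omega_1^*\omega_2)/|\omega_1\omega_2|^2$. We obtain
\begin{equation}
S=4\gamma\,\kappa_1^2\kappa_2^2\sin\phi\,\big[(\gamma_1\Delta_2-\gamma_2\Delta_1)I_1+(\gamma_2-\gamma_1)I_2\big],
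\label{source}
\end{equation}
with $I_j=\langle\omega^j\rangle$ and $\langle\cdots\rangle=\int(d\omega/2\pi)\,(\cdots)/|P|^2$. The source starts at order $v^4$ and needs both gauginos. It is missed if one keeps two Higgs insertions, or treats one gaugino at a time.

The moments follow from linear equations. Since $P/|P|^2=1/P^*$ has no poles in the lower half plane and behaves as $\omega^{-4}$,
\begin{equation}
\langle P\rangle=\langle\omega P\rangle=\langle\omega^2P\rangle=0,\qquad
\langle\omega^3\Im P\rangle=\tfrac12 .
\label{mom}
\end{equation}
The effective widths are uncertain, since the collision term omits the transfer of coherence between neutralinos and charginos. The two terms of Eq.~(\ref{source}) can also have opposite signs. We therefore solve two cases, each of which isolates one term.

In case I the widths are equal, $\gamma_1=\gamma_2=\gamma$, and the Higgsino lies midway between the gauginos, $\Delta_2=-\Delta_1=\Delta$. Then $P=\omega_0^4-\Omega\omega_0^2-4q\omega_0+c$, with
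\[
\Omega=\Delta^2+\kappa_1^2+\kappa_2^2,\qquad q=\tfrac14\Delta(\kappa_2^2-\kappa_1^2).
\]
Define $a=\gamma^2+\Omega/2$, $b=a+4\gamma^2$, $\rho=c+\Omega\gamma^2+\gamma^4$, and $t=ab-\rho$. One finds
\[
\frac{\Im P}{4\gamma}=\omega^3-a\omega-q,\qquad
\frac{\omega\Im P}{4\gamma}-\Re P=b\omega^2+3q\omega-\rho .
\]
By Eq.~(\ref{mom}), the first polynomial gives $I_3=aI_1+qI_0$ and $I_4=aI_2+qI_1$. The second then gives
\begin{gather*}
bI_2+3qI_1-\rho I_0=0,\qquad 3qI_2+tI_1+bqI_0=0,\\
tI_2+(3a+b)qI_1+3q^2I_0=\frac1{8\gamma}.
\end{gather*}
For $q\ne0$ the homogeneous equations make $(I_0,I_1,I_2)$ proportional to $(bt-9q^2,\,-q(b^2+3\rho),\,\rho t+3bq^2)$. The last equation fixes the factor as $1/(8\gamma{\cal D})$, and
\begin{equation}
\begin{split}
S_{\rm I}&=-\gamma\,\Delta^2\kappa_1^2\kappa_2^2(\kappa_2^2-\kappa_1^2)\,\frac{b^2+3\rho}{4{\cal D}}\,\sin\phi,\\
{\cal D}&=\rho t^2+q^2\big[6bt-(3a+b)(b^2+3\rho)\big]-27q^4 .
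\end{split}
\label{sI}
\end{equation}
Because the moments are finite, $\cal D$ cannot vanish. It is positive at $v=0$, and hence everywhere. Thus for $\Delta\sin\phi\ne0$ the source has one sign throughout the wall.

In case II the masses are equal, $\Delta_1=\Delta_2=0$, and the bino has no width, $\gamma_1=0$. Now $P=\omega^4+ic_3\omega^3-c_2\omega^2-ic_1\omega+c_0$, with
\begin{align*}
c_3&=2\gamma+\gamma_2, & c_2&=\gamma^2+2\gamma\gamma_2+\kappa_1^2+\kappa_2^2,\\
c_0&=\kappa_1^2\gamma\gamma_2+c, & c_1&=\gamma^2\gamma_2+\kappa_1^2(\gamma+\gamma_2)+\kappa_2^2\gamma .
\end{align*}
Equation (\ref{mom}) gives $c_3I_4=c_1I_2$, $I_6=c_2I_4-c_0I_2$, and $c_3I_6-c_1I_4=1/2$. Hence
\begin{equation}
S_{\rm II}=\frac{2\gamma\gamma_2\,c_3\,\kappa_1^2\kappa_2^2\,\sin\phi}{c_1c_2c_3-c_1^2-c_0c_3^2},
\label{sII}
\end{equation}
which also has one sign, since $I_2>0$.

As an example take $T=100$ GeV, $M=3T$, $v_0=1.4T$, and $|\phi|=2\pi/3$. Then $\chi_1=0.0354T^2$, and the thermal average of $M/E$ is 0.65. The Higgsino and wino damping rates $0.025T$ and $0.065T$ of Ref.~[17] correspond to $\gamma=0.04T$ and, in case II, $\gamma_2=2.5\gamma$. We have $\kappa_1^2=0.3\kappa_2^2$, and $\kappa_2$ rises from 0 to $8\gamma$ across the wall. In case I we choose $\Delta=4\gamma=16$ GeV. Equation (\ref{sI}) gives
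\[
\Big|\frac{S_{\rm I}}{\gamma\sin\phi}\Big|=0.028,\ 0.298,\ 0.661,\ 0.818
\qquad{\rm at}\qquad \frac{\kappa_2}{\gamma}=2,\ 4,\ 6,\ 8,
\]
and Simpson's rule gives 0.50 for its integral over $dv/v$. In case II, with $x=\kappa_2^2/\gamma^2$,
\[
\frac{S_{\rm II}}{\gamma\sin\phi}=\frac{6.75x^2}{3.234\,(x+1.55)(x+12.22)},
\]
whose integral is 1.62. The thick-wall fluxes are
\begin{equation}
|F_{\rm I}|=6.1\times10^{-4}\,v_wT^3,\qquad |F_{\rm II}|=2.0\times10^{-3}\,v_wT^3 .
\label{F}
\end{equation}
The thin-wall values are 0.82 and 0.53 times these.

The conversion formula of Ref.~[4], with the inputs used there and the hypercharge flux $F/2$, would give $n_B/s\simeq6\times10^{-10}$ in case I. That formula omits strong sphalerons, which erase the left-handed quark density when the squarks are heavy [18]. We include them. The weak sphalerons are then biased through the $\tau$ Yukawa coupling, a route pointed out in Ref.~[19].

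As in Ref.~[20], we take the gaugino interactions, the top Yukawa interaction, and the strong sphalerons to be in equilibrium. Higgs bosons and Higgsinos then share a chemical potential $\xi$. In units of $T^2\xi/6$, the densities of $t_R$, $b_R$, and $(t,b)_L$ are $15/7$, $-3/7$, and $-12/7$, and each light quark doublet has $6/7$. These reactions conserve $n_H+n_{\tilde H}+(n_{t_R}-n_{b_R})\equiv\chi\xi$, with
\[
\chi=\Big(\frac23+0.22+\frac37\Big)T^2=1.31T^2 .
\]
We use the customary diffusion constants [19--21]. They are $D_q=6/T$ for quarks, $D_R=380/T$ for $\tau_R$, and $D_L=100/T$ for lepton, Higgs, and Higgsino doublets. The average weighted with the three terms of $\chi$ is $\bar D=69/T$.

Behind the wall this number is lost at a rate $r\xi$ per unit volume. The part of $r$ due to gaugino--Higgsino mixing can be bounded. The chemical potential adds $in'\xi[K,Q]=n'\xi({\cal L}Q-2\gamma Q)$ to the right side of Eq.~(\ref{kin}), so the neutralinos contribute
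\[
2\gamma\chi_1\big[2-2\gamma\Tr(Q{\cal L}^{-1}Q)\big]\le4\gamma\chi_1 .
\]
The inequality holds because $\Tr(X{\cal L}X)\ge0$ for Hermitian $X$. The charginos obey the same bound, making at most $0.011T^3$ together. The usual estimates for top chirality flips and Higgs number violation [8,20] add about $0.02T^3$. We take $r=0.04T^3$.

The decay length $(\chi\bar D/r)^{1/2}\simeq48/T$ exceeds typical wall widths, so the source may be placed at $z=0$. The diffusion equation $\chi(v_w\xi'-\bar D\xi'')+r\,\Theta(z)\,\xi=F\delta(z)$ gives, in the symmetric phase,
\begin{equation}
\xi=\xi_0e^{kz},\qquad k=\frac{v_w}{\bar D},\qquad
\xi_0=\frac{2F}{\chi v_w+(\chi^2v_w^2+4\chi\bar Dr)^{1/2}} .
\end{equation}

Let $\ell$ be the lepton doublet density produced by the $\tau$ Yukawa interaction, and $\ell_R$ the accompanying deficit of $\tau_R$. Let $\ell_s$ be the lepton density produced by weak sphalerons. For $z<0$,
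\begin{equation}
\begin{gathered}
v_w\ell'-D_L\ell''=v_w\ell_R'-D_R\ell_R''=J,\\
v_w\ell_s'-D_L\ell_s''=v_wn_B'-D_qn_B''=-W,\\
J=\Gamma_\tau\Big(\frac{T^2\xi}{6}-\ell_R-\frac\ell2\Big),\qquad
W=\Gamma_w\Big(\ell+\ell_s+\frac32n_B\Big).
\end{gathered}
\end{equation}
The small feedback of $\ell_s$ on $J$ is neglected. The rates are $\Gamma_\tau\simeq0.01y_\tau^2T=1.0\times10^{-6}T$ [19,21] and $\Gamma_w=9\Gamma_{\rm CS}/2T^3=3.6\times10^{-6}T$, where $\Gamma_{\rm CS}=8\times10^{-7}T^4$ is the Chern--Simons diffusion rate [22]. We let the broken phase erase the $\tau$ asymmetry at once, $\ell(0)=\ell_R(0)=0$. Sphalerons stop there, so $\ell_s'(0)=n_B'(0)=0$.

These equations are solved by the transform $\hat u(y)=\int_{-\infty}^0dz\,e^{yz}u(z)$. It sends $v_wu'-Du''$ to $(v_w+Dy)[u(0)-y\hat u]-Du'(0)$. Thus $\hat\ell=[\hat J(0)-\hat J(y)]/[y(v_w+D_Ly)]$, and similarly for the other densities. Substitution in $J$ and $W$ gives
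\begin{equation}
\begin{split}
[\hat J(0)-\hat J(y)]\Big[1-\frac{g_\tau(y)}{y}\Big]&=\hat J(0)-\frac{\Gamma_\tau T^2\xi_0}{6(k+y)},\\
\hat W(y)\Big[1-\frac{g_w(y)}{y}\Big]&=\Gamma_w\Big[\hat\ell(y)+\frac{5n_B(0)}{2y}\Big],
\end{split}
\label{lap}
\end{equation}
where
\[
g_\tau=\frac{\Gamma_\tau}{v_w+D_Ry}+\frac{\Gamma_\tau/2}{v_w+D_Ly},\qquad
g_w=\frac{\Gamma_w}{v_w+D_Ly}+\frac{3\Gamma_w/2}{v_w+D_qy}.
\]
Both functions decrease, so $\nu=g_\tau(\nu)$ and $\lambda=g_w(\lambda)$ each have one positive root. The transforms are finite for $y>0$, and the right sides of Eq.~(\ref{lap}) must therefore vanish at $y=\nu$ and $y=\lambda$, respectively. The first condition fixes $\hat J(0)$. The second gives the baryon density left behind the wall,
\begin{equation}
n_B=-\frac{\Gamma_\tau T^2\xi_0}{15}\;
\frac{\lambda\,(\lambda-\nu)}{(k+\nu)(k+\lambda)(v_w+D_L\lambda)\,[\lambda-g_\tau(\lambda)]} .
\end{equation}
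With Eq.~(\ref{F}) and $s=49T^3$ the values are as follows, where $k$, $\nu$, and $\lambda$ are in units of $10^{-4}T$.
\begin{center}
\begin{tabular}{c|ccc|cc}
$v_w$&$k$&$\nu$&$\lambda$&$|n_B|/s$, case I&$|n_B|/s$, case II\\ \hline
0.05&7.2&0.26&1.6&$0.7\times10^{-10}$&$2.4\times10^{-10}$\\
0.03&4.3&0.37&2.4&$1.7\times10^{-10}$&$5.4\times10^{-10}$\\
0.02&2.9&0.47&3.2&$2.4\times10^{-10}$&$7.7\times10^{-10}$
\end{tabular}
\end{center}

Two omitted effects are easily assessed. If the bottom Yukawa interaction were in full equilibrium, the term $3/7$ in $\chi$ would become 1, and the entries would fall by less than a factor of two. The thermal masses from the top Yukawa coupling [18] lower the susceptibilities of $(t,b)_L$ and $t_R$ by the fractions $\epsilon$ and $2\epsilon$, with $\epsilon=3y_t^2/16\pi^2$. This adds $(9\epsilon/7)\,T^2\xi/6$ to $\ell$ in $W$, which has the same sign as $\ell$ and raises the entries.

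Our results, and their standing, are these. The vanishing of the two-loop EDMs at $v_1=0$ is exact, for all masses and phases. In the same limit the wall produces the Higgsino flux of Eqs.~(\ref{flux}) and (\ref{source}), which we have obtained to all orders in the mixing within the kinetic equation (\ref{kin}). For nearly degenerate neutralinos around 300 GeV and $v_w=0.02-0.05$, it gives $n_B/s=(0.7-8)\times10^{-10}$, a range that contains the observed value. This last figure rests on the relaxation-time and diffusion approximations and neglects hypercharge screening, so it is an order-of-magnitude estimate, as are the earlier ones. The strength of the transition and the slow wall are inputs. We have not studied collider or dark matter constraints on this spectrum.

For the same parameters and $\tan\beta=15-50$, Eqs.~(\ref{de}) and (\ref{dn}) give
\[
|d_e|\simeq(4-1)\times10^{-30}\ecm,\qquad |d_n|\simeq(15-5)\times10^{-30}\ecm .
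\]
The present limits are met with a phase of order one and without cancellation between different phases. The electron EDM lies below the floor found in Ref.~[6], and the neutron EDM lies about three orders of magnitude below the range of Ref.~[3]. A null result in the coming neutron experiments would therefore not rule out SUSY baryogenesis, while a signal near $10^{-27}\ecm$ would have to come from some other source of $CP$ violation. The direct test is the electron EDM, where a tenfold gain in sensitivity would cover this range of $\tan\beta$.

\vspace{1 cm}
\begin{center}
References
\end{center}
\parindent 0pt

[1] C. Abel et al., {\it Phys. Rev. Lett.} 124 (2020) 081803.

[2] T. S. Roussy et al., {\it Science} 381 (2023) 46.

[3] M. Aoki, N. Oshimo, and A. Sugamoto, ``Baryon asymmetry and neutron EDM,'' arXiv preprint (April 1998).

[4] M. Aoki, N. Oshimo, and A. Sugamoto, {\it Prog. Theor. Phys.} 98 (1997) 1179, hep-ph/9612225.

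[5] Y. Li, S. Profumo, and M. J. Ramsey-Musolf, {\it Phys. Lett.} B673 (2009) 95, arXiv:0811.1987.

[6] V. Cirigliano, Y. Li, S. Profumo, and M. J. Ramsey-Musolf, {\it JHEP} 01 (2010) 002, arXiv:0910.4589.

[7] J. M. Cline, M. Joyce, and K. Kainulainen, {\it JHEP} 07 (2000) 018; M. Carena, M. Quir\'os, M. Seco, and C. E. M. Wagner, {\it Nucl. Phys.} B650 (2003) 24.

[8] T. Konstandin, T. Prokopec, M. G. Schmidt, and M. Seco, {\it Nucl. Phys.} B738 (2006) 1.

[9] D. Egana-Ugrinovic, {\it JHEP} 12 (2017) 064.

[10] For example, S. J. Huber and M. G. Schmidt, {\it Nucl. Phys.} B606 (2001) 183; Y.-Z. Li, M. J. Ramsey-Musolf, and J.-H. Yu, arXiv:2404.19197. For a review see J. van de Vis, J. de Vries, and M. Postma, arXiv:2508.09989.

[11] G. F. Giudice and A. Romanino, {\it Phys. Lett.} B634 (2006) 307, hep-ph/0510197.

[12] D. Chang, W.-F. Chang, and W.-Y. Keung, {\it Phys. Rev.} D71 (2005) 076006; N. G. Deshpande and J. Jiang, {\it Phys. Lett.} B615 (2005) 111.

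[13] T. Kadoyoshi and N. Oshimo, {\it Phys. Rev.} D55 (1997) 1481.

[14] R. Gupta et al., {\it Phys. Rev.} D98 (2018) 091501.

[15] V. Cirigliano, C. Lee, M. J. Ramsey-Musolf, and S. Tulin, {\it Phys. Rev.} D81 (2010) 103503; V. Cirigliano, C. Lee, and S. Tulin, {\it ibid.} D84 (2011) 056006.

[16] M. Postma, J. van de Vis, and G. White, {\it JHEP} 12 (2022) 121; K. Ning, arXiv:2611.38991.

[17] P. Elmfors, K. Enqvist, A. Riotto, and I. Vilja, {\it Phys. Lett.} B452 (1999) 279.

[18] G. F. Giudice and M. E. Shaposhnikov, {\it Phys. Lett.} B326 (1994) 118.

[19] D. J. H. Chung, B. Garbrecht, M. J. Ramsey-Musolf, and S. Tulin, {\it Phys. Rev.} D81 (2010) 063506; J. de Vries, M. Postma, and J. van de Vis, {\it JHEP} 04 (2019) 024.

[20] P. Huet and A. E. Nelson, {\it Phys. Rev.} D53 (1996) 4578.

[21] M. Joyce, T. Prokopec, and N. Turok, {\it Phys. Lett.} B338 (1994) 269; {\it Phys. Rev.} D53 (1996) 2930.

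[22] M. D'Onofrio, K. Rummukainen, and A. Tranberg, {\it Phys. Rev. Lett.} 113 (2014) 141602.

\end{document}
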